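\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fk}{\mathfrak}
\newcommand{\ovl}{\overline}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calG}{\mathcal G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Normality of nilpotent orbit closures for real classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which nilpotent $K$-orbits have normal closure for $SO_0(p,q)$, $Sp(2n,\mathbb R)$, $Sp(p,q)$ and $SO^*(2n)$. For the last two families every closure is normal. For the first two, normality is equivalent to the absence of gaps in the signed Young diagram, apart from two explicit series for $SO_0(p,q)$. A gap produces an integral regular section whose $K$-type or degree prevents it from being polynomial. When there is no gap, we resolve the coordinate ring by modules of covariants and control the terms by an inequality on weights. With earlier results in type A, this solves the Kraft--Procesi problem for the real classical groups.
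\end{abstract}
\maketitle

\section{Introduction}

Let $G_0$ be a connected real reductive group with complexified Cartan decomposition $\fk g=\fk k+\fk s$, and let $K$ be the complexification of a maximal compact subgroup. Fix a nilpotent $e\in\fk s$ and put $\calO=K\cdot e$.

\begin{definition}
For a character $\psi$ of the centralizer $C_K(e)$, put $R(\calO,\psi)=\Ind_{C_K(e)}^K(\psi)$. For trivial $\psi$ this is the ring $R(\calO)$ of regular functions on $\calO$. It contains the coordinate ring $R(\ovl\calO)$ of the closure.
\end{definition}

The components of associated varieties of $(\fk g,K)$-modules are closures $\ovl\calO$, while the $K$-spectra predicted by the orbit method are those of the $R(\calO,\psi)$. It is therefore basic to know when $R(\ovl\calO)$ is integrally closed in $R(\calO)$, that is, when $\ovl\calO$ is normal.

For the complex classical groups this was decided by Kraft and Procesi \cite{KP1,KP2} and Sommers \cite{So}. For $SU(p,q)$ all closures are normal, being open in affine Schubert varieties \cite{L,Ku}. Ohta \cite{O1} proved that all are normal for $SL(n,\mathbb H)$, and Trevisiol \cite{T} classified the normal closures of $O(n)$-orbits for $GL(n,\mathbb R)$. Four families remain:
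$$
\begin{aligned}
&\text{Case 1: } SO_0(p,q),\qquad &&\text{Case 2: } Sp(2n,\mathbb R),\\
&\text{Case 3: } Sp(p,q), &&\text{Case 4: } SO^*(2n).
\end{aligned}
$$
For these, Ohta \cite{O2} described the closure order and the minimal degenerations. Normality was settled for spherical orbits by Bravi, Chiriv\`\i\ and Gandini \cite{BCG,BG}, and it is preserved by theta lifting in the stable range \cite{NOZ}. We know of no earlier criterion covering all orbits.

Each orbit has a signed Young diagram. We write $\ell^{\pm,c}$ for $c$ rows of length $\ell$ beginning with $\pm$, and $2^{2g}$ for $g$ rows $+-$ together with $g$ rows $-+$.

\begin{definition}
A length $\ell\ge1$ is \emph{free} if it is odd in Case 1, or even in Case 2. A diagram is \emph{gapless} if the following holds for each free $\ell$ and each sign: if a row longer than $\ell$ begins with that sign, then so does a row of length $\ell$.
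\end{definition}

\begin{theorem}\label{t:main}\
\begin{description}
\item[Case 1] $\ovl\calO$ is normal if and only if its diagram is gapless or, up to interchanging the signs, is one of
\begin{align}
&[3^{+,b}\,2^{2g}\,1^{-,c}] &&\text{with } c>0\text{ or } bg=0,\label{eq:E1}\\
&[5^{+,b}\,1^{+,c}] &&\text{with } c>0.\label{eq:E2}
\end{align}
\item[Case 2] $\ovl\calO$ is normal if and only if its diagram is gapless.
\item[Cases 3, 4] $\ovl\calO$ is always normal.
\end{description}
In Cases 1 and 2 the gapless closures are also Cohen--Macaulay.
\end{theorem}

For example, $[3^{+,1}2^{2k}1^{+,c}]$ with $k>0$ is not normal, in agreement with \cite{BCG}.

The spaces $R(\calO,\psi)$ are studied in the paper \cite{BT} of Barbasch and Tsai, which does not discuss normality. For the real forms of $[3\,2^{2k}1^{2n-4k-3}]$ they realize the characters $\psi$ inside small $K$-types. They then compute $R(\calO,\psi)$ by Kostant's theorem, followed by a free resolution whose terms are controlled by inequalities on weights. We also use $K$-types of $R(\calO,\psi)$ in Cases 1 and 2, and our Koszul complex loosely resembles their BGG resolution. Cases 3 and 4 need a separate argument.

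Section 2 fixes the models and computes codimensions. Section 3 constructs integral sections and proves that the conditions are necessary. Detecting non-normality by a missing $K$-type is also the approach of Barbasch and Wong \cite{BW} for complex groups.

Section 4 proves sufficiency in Cases 1 and 2. It uses a variant $Z$ of the auxiliary variety of \cite{KP1,KP2}. In \cite{KP1,O1,T} one shows that the auxiliary variety is a complete intersection. We avoid this by taking invariants first and applying a theorem of Van den Bergh \cite{VdB}. The inequality needed is an analogue of the ``good'' condition of Gaiotto and Witten \cite{GW}.

Section 5 treats Cases 3 and 4 in a loop group, in the spirit of \cite{L,CY}. The connectedness of fibres and the canonical class computation there are affine versions of arguments of Brion \cite{Br} and He and Thomsen \cite{HT}.

\section{Preliminaries}

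\subsection{Nilpotent Orbits}
Let $V=V_+\oplus V_-$ carry a nondegenerate form $\langle\ ,\ \rangle$. The form is \emph{even} if $V_+\perp V_-$, and \emph{odd} if $V_+$ and $V_-$ are isotropic. Let $K'(V)$ be the group of isometries preserving $V_\pm$. Let $\fk s(V)$ be the space of self-adjoint operators that are odd, meaning that they map $V_\pm$ to $V_\mp$.

Twisting the usual defining form by the grading identifies $\fk s$ with $\fk s(V)$. We may then take $K$ to be the identity component of $K'=K'(V)$. The form is symmetric in Cases 1, 2 and skew in Cases 3, 4. It is even in Cases 1, 3 and odd in Cases 2, 4. Only in Case 1 is $K'=O(p)\times O(q)$ disconnected.

The rows of the diagram of $e$ are the Jordan strings $u,eu,\dots$ with $u$ homogeneous. A row begins with the sign of $u$. Two nilpotent elements are $K'$-conjugate exactly when their diagrams agree \cite{CM,O2}.

\textbf{Until Section 5 we are in Case 1 or 2.} Give $V^j=V/\ker e^j$ the induced grading and the nondegenerate symmetric form $\langle e^j\cdot,\cdot\rangle$. For $j\ge1$ this form is odd precisely when $j$ is free. Put
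$$
v_j^\pm=\dim V^j_\pm,\qquad v_j=v_j^++v_j^-,\qquad
\eta_j=\begin{cases}-1&j\text{ free},\\ \phantom{-}1&\text{otherwise.}\end{cases}
$$
Thus $v_j^+=v_j^-$ for free $j$. There are $v_{\ell-1}^\pm-v_\ell^\mp$ rows of length at least $\ell$ beginning with $\pm$. So the number of length exactly $\ell$ is
\begin{equation}\label{eq:m}
m_\ell^\pm=v_{\ell-1}^\pm-v_\ell+v_{\ell+1}^\mp .
\end{equation}
Put $m_\ell=m^+_\ell+m^-_\ell$. If $\ell$ is not free, then $m_\ell^+=m_\ell^-$.

Write $x\le e$ if $\rk(x^j|_{V_\pm})\le v_j^\pm$ for all $j$ and both signs. In that case put $d_j=v_j-\rk x^j$, so that $d_0=0$. The dimension of the complex orbit \cite{CM} is $2\dim\calO=\sum_{j\ge1}v_j(v_{j-1}-v_j+\eta_j)$. Subtracting gives
\begin{equation}\label{eq:codim}
2(\dim\calO-\dim Kx)=\sum_{j\ge1}d_j(m_j+\eta_j)+\frac12\sum_{j\ge1}(d_j-d_{j-1})^2 .
\end{equation}

\begin{lemma}\label{l:codim}
Let $e$ be gapless, $x\le e$ and $x\notin K'e$. Then $\dim Kx<\dim\calO$. The difference is $1$ only if $\sum d_j=1$, and then the nonzero $d_j$ has $j$ not free.
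\end{lemma}
\begin{proof}
If $j$ is free and $d_j>0$, there is a row longer than $j$, so $m_j\ge1$. Hence all terms of \eqref{eq:codim} are nonnegative.

For such a $j$ we have $d_j\ge2$. The squares with index at most $j$ add up to at least $2$. The other squares add up to at least $2$, and to at least $4$ if $d_{j+1}=0$. If $d_{j+1}>0$, the first sum is at least $1$. Either way \eqref{eq:codim} is at least $3$.

If instead $d_j=0$ for all free $j$, then \eqref{eq:codim} is at least $\sum(d_j+d_j^2)$.
\end{proof}

The next lemma is essentially due to Kempf \cite{Ke}. Its proof uses Kostant's theorem, as does the first step of the computation in \cite{BT}.

\begin{lemma}\label{l:kempf}
Let $M$ be a representation of a connected reductive group $G$, and $P$ a parabolic subgroup. Let $Y\subset M$ be closed, irreducible, normal and $P$-stable, and suppose the unipotent radical of $P$ fixes $Y$ pointwise. Then $GY$ is closed and normal. If $Y$ is a linear subspace, $GY$ is Cohen--Macaulay.
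\end{lemma}
\begin{proof}
The map $G\times^PY\to M$ is proper with image $GY$. The functions on its source form the normal domain $\Ind_P^G\bbC[Y]$.

Let $\fk n$ be the nilradical of the Lie algebra of $P$. Then $\bbC[Y]$ is a quotient, hence a direct summand, of $\bbC[M]/\fk n\bbC[M]$. By the theorems of Kostant and Borel--Weil, $\Ind_P^G(F/\fk nF)=F$ for each irreducible $G$-module $F$. So $\bbC[M]\to\Ind_P^G\bbC[Y]$ is onto. The last assertion is in \cite{Ke}.
\end{proof}

\section{Regular Sections}

We first restrict the $K$-types of polynomials.

\begin{lemma}\label{l:poly}\
\begin{enumerate}
\item A nonzero $K'$-equivariant polynomial map $\fk s\to\bigwedge^aV_+^*\otimes\bigwedge^bV_-^*$ exists only if $a=b$.
\item For an orthogonal space $U$, a nonzero $SO(U)$-equivariant polynomial map $S^2U\to\bigwedge^bU^*$ exists only if $b=0$ or $b=\dim U$.
\end{enumerate}
\end{lemma}
\begin{proof}
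Choose bases $u_i^\pm$ of $V_\pm$, orthonormal in Case 1 and dual in Case 2. A generic element of $\fk s$ is conjugate to an operator $u_i^\pm\mapsto c_iu_i^\mp$, where a missing basis vector is read as $0$. This operator is fixed by each simultaneous sign change of $u_i^+$ and $u_i^-$. These sign changes fix a nonzero vector of the target only if $a=b$.

For (2), use diagonal matrices and the sign changes of determinant one.
\end{proof}

Suppose the form on $V^j$ is even, so that $V^j_\pm$ is an orthogonal space. Let $\omega_j^\pm\in\bigwedge^{v_j^\pm}V_\pm^*$ be the pullback of a unit volume form on it. The centralizer $C_{K'}(e)$ acts on $\omega_j^\pm$ by the quadratic character $\psi_j^\pm=\det(V^j_\pm)$. So $\omega_j^\pm$ gives a $K$-type of $R(\calO,\psi_j^\pm)$. Its square $\omega_j^\pm\otimes\omega_j^\pm$ is the matrix of minors of size $v_j^\pm$ of the form $\langle e^j\cdot,\cdot\rangle$ on $V_\pm$.

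\begin{lemma}\label{l:section}
Let $\ell$ be free with $m_\ell^+=0$, and put $a=v_{\ell-1}^+$, $b=v_{\ell+1}^-$. There is a $K'$-equivariant regular map
$$
f:K'e\longrightarrow\textstyle\bigwedge^aV_+^*\otimes\bigwedge^bV_-^*,\qquad f(e)=\omega_{\ell-1}^+\otimes\omega_{\ell+1}^-\ne0 .
$$
If $\ovl\calO$ is normal, $f|_\calO$ extends to a polynomial map on $\fk s$, equivariant for the stabilizer of $\calO$ in $K'$. Moreover $a-b$ is twice the number of rows longer than $\ell$ that begin with $+$. The same holds with the signs interchanged.
\end{lemma}
\begin{proof}
Negate the form on the second summand of $V^{\ell-1}_+\oplus V_-^{\ell+1}$. The map $u\mapsto(eu,u)$ embeds $V^\ell_-$ in this space as an isotropic subspace. By \eqref{eq:m} the subspace has half the dimension. An isometry preserving such a subspace has determinant one. Hence $\psi_{\ell-1}^+\psi_{\ell+1}^-=1$, and $f$ exists.

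Since $f\otimes f$ is polynomial, the components of $f$ are integral over $R(\ovl\calO)$. If $\ovl\calO$ is normal they are therefore polynomial, and complete reducibility gives an equivariant extension. Finally, $a-v_\ell^-$ and $v_\ell^+-b$ both count the rows in question, and $v_\ell^+=v_\ell^-$.
\end{proof}

\begin{cor}\label{c:one}
In Case 1, if $\ovl\calO$ is normal and $m_1^+=0$, then $v_2^-=0$ or $v_2^-=\dim V_+$. The same holds with the signs interchanged.
\end{cor}
\begin{proof}
Take $\ell=1$, so that $a=p=\dim V_+$, and suppose $0<b<p$. The map $f\otimes f$ is homogeneous of degree $2b$. So the extension of $f$ may be taken homogeneous of degree $b$.

Its components are $SO(V_+)$-invariant of degree less than $p$. By classical invariant theory they are polynomials in $x^2|_{V_-}\in S^2V_-$. Lemma \ref{l:poly}(2) then gives $b=\dim V_-$, which is impossible because $e$ is nilpotent.
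\end{proof}

\begin{prop}\label{p:nec}
In Cases 1 and 2 the conditions of Theorem \ref{t:main} are necessary.
\end{prop}
\begin{proof}
Let $\ovl\calO$ be normal and $e\neq0$. If $\calO=K'e$, Lemmas \ref{l:section} and \ref{l:poly}(1) show that $e$ is gapless. This settles Case 2.

In Case 1, each odd row can be chosen to split off orthogonally. The operator $-1$ on that row centralizes $e$. If $\epsilon$ is the middle sign of the row, it has determinant $-1$ on $V_\epsilon$ and $1$ on $V_{-\epsilon}$. So $\calO=K'e$ when both middle signs occur.

We may thus assume that no odd row has middle sign $+$. Then $m_1^+=0$, and Corollary \ref{c:one} leaves two possibilities.

Suppose $v_2^-=0$. Each row then has at most one box $-$, so the diagram is $[3^{+,b}2^{2g}1^{-,c}]$. If $c=0$, Corollary \ref{c:one} for the other sign gives $b=0$ or $b=b+2g$. This is \eqref{eq:E1}.

Suppose $v_2^-=p$. Then $eV_-=V_+$, so no row begins with $+$. All rows are therefore odd with first and middle sign $-$, and their lengths are $\equiv1\pmod 4$. In particular $m_3^-=0$, and $\calO$ is stable under $SO(V_+)\times O(V_-)$.

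Lemma \ref{l:section} gives a nonzero polynomial map, equivariant for this group, with values in $\bigwedge^pV_-^*\otimes\bigwedge^{v_4^+}V_+^*$. It is the sum of a $K'$-equivariant map and one that is $K'$-equivariant after a twist by $\det V_+$. By Lemma \ref{l:poly}(1), $p=v_4^+$ or $p=p-v_4^+$. Nilpotency forces $v_4^+=0$.

So the diagram is $[5^{-,b}1^{-,c}]$ with $b>0$. If $c=0$, then $0<v_2^+=b<3b=\dim V_-$, contrary to Corollary \ref{c:one}. This is \eqref{eq:E2}.
\end{proof}

\begin{remark}
For $SL(n,\mathbb R)$, an $O(n)$-orbit splits into two $SO(n)$-orbits when all parts are even. Forgetting the grading in Lemma \ref{l:section} gives an integral section with values in $\bigwedge^{\rk e^2}V^*$. By Lemma \ref{l:poly}(2), normality forces $e^2=0$, and in that case Lemma \ref{l:kempf} gives normality. All other orbits are covered by \cite{T}.
\end{remark}

\section{A Resolution}

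\subsection{The gapless orbits}
Let $e$ be gapless. Choose the least $r\ge0$ such that $r+1$ is free and all rows longer than $r$ begin with the same sign. We may take this sign to be $+$. Those rows have lengths $r+1,r+3,\dots$. Minimality of $r$ and gaplessness give
\begin{equation}\label{eq:both}
m_j^+\ge1\quad\text{and}\quad m_j^-\ge1\qquad\text{for all free } j<r.
\end{equation}
Put $U^i=V_-^{r+2i}$ and $u_i=\dim U^i$ for $i\ge0$. Counting boxes gives
\begin{equation}\label{eq:tail}
v^+_{r+2i+1}=v^-_{r+2i+1}=v^+_{r+2i+2}=u_i .
\end{equation}
Write $\Hom^0$ for maps preserving the grading, and set
$$
\begin{aligned}
M&=\fk s\oplus\bigoplus_{j=1}^r\Hom^0(V^{j-1},V^j)\oplus\bigoplus_{i\ge1}\Hom(U^{i-1},U^i),\\
E&=\bigoplus_{j=0}^{r-1}\fk s(V^j)\oplus\bigoplus_{i\ge0}S^2U^i,\qquad
H=\prod_{j=1}^rK'(V^j)\times\prod_{i\ge1}O(U^i).
\end{aligned}
$$
For a point $(x,A_j,B_i)$ of $M$, put $x_0=x$, $x_j=A_jA_j^*$, $y_0=x_r^2|_{U^0}$ and $y_i=B_iB_i^*$. The adjoints $A_j^*$ are odd, because consecutive forms have opposite parity. Let $Z\subset M$ be the scheme defined by
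\begin{equation}\label{eq:Z}
x_j=A_{j+1}^*A_{j+1}\quad(0\le j<r),\qquad y_i=B_{i+1}^*B_{i+1}\quad(i\ge0).
\end{equation}
It is the zero scheme of a $K'\times H$-equivariant map $M\to E$. Put $X=\operatorname{Spec}\bbC[Z]^H$.

\medskip\noindent\textit{Step 1. The quotient.}

\begin{lemma}\label{l:Z}\
\begin{enumerate}
\item The coordinate $x$ embeds $X$ as a closed subscheme of $\fk s$, and its points satisfy $x\le e$.
\item The fibre of $Z$ over $e$ is a single free $H$-orbit.
\item $Z$ is smooth, of codimension $\dim E$ in $M$, over every orbit in $X$ of dimension at least $\dim\calO-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take invariants one factor of $H$ at a time, starting with the last. By the first fundamental theorem for $O$ and $GL$, the last remaining variable $B_i$ or $A_j$ enters only through $B_i^*B_i$ or $A_j^*A_j$. Equations \eqref{eq:Z} express these in the earlier variables. So $\bbC[\fk s]\to\bbC[Z]^H$ is onto.

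Put $C_j=A_j\cdots A_1$ and $D_i=B_i\cdots B_1C_r|_{V_-}$. On $Z$ we have $A_jx_{j-1}=x_jA_j$ and $B_iy_{i-1}=y_iB_i$. It follows that
\begin{equation}\label{eq:CC}
C_j^*C_j=x^j,\qquad C_r^*x_rC_r=x^{r+1},\qquad D_i^*D_i=x^{r+2i}|_{V_-}.
\end{equation}
This bounds $\rk(x^j|_{V_\pm})$ for $j\le r$, and it bounds $\rk(x^{r+2i}|_{V_-})$ by $u_i$. The maps $x^{r+2i+1}|_{V_\pm}$ and $x^{r+2i+2}|_{V_+}$ factor through $x^{r+2i}|_{V_-}$. So $x\le e$ by \eqref{eq:tail}.

(2) The natural projections give a point over $e$. At any point over $e$, \eqref{eq:CC} shows that $C_j$ and $D_i$ are onto and induce isometries of $V^j$ and $U^i$. These isometries form the unique element of $H$ carrying the first point to the second.

(3) By Lemma \ref{l:codim}, $x$ has the same ranks as $e$, except that one $v_j^\pm$ with $j$ not free may drop by $1$. By \eqref{eq:m} this lowers $m_{j+1}^\pm$, and also $m^\mp_{j-1}$ if $j\ge2$. Since $m^-_\ell=0$ for $\ell>r$, the rank that drops has $j<r$ or is $v_r^+$.

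Now \eqref{eq:CC} gives three facts. Every $B_i$ is onto. The map $x_r|_{U^0}$ is injective. Every $A_j$ is onto, except possibly on one summand of one $V^j$ with even form.

The maps $A\mapsto AA^*$ and $B\mapsto BB^*$ are submersive at surjections. When the target space has even form, $AA^*$ amounts to the product $A_-A_+^*$, and it suffices that one of $A_\pm$ be onto. The map $x_r\mapsto y_0$ is submersive where $x_r|_{U^0}$ is injective.

So the left side of each equation in \eqref{eq:Z} is a submersive function of one variable, and the right side involves only the next variable. The Jacobian is block triangular with surjective diagonal blocks.
\end{proof}

\noindent\textit{Step 2. The weights.}
Let $\lambda$ be a real cocharacter of a maximal torus of $H$. For an $H$-module $N$, let $[N]$ be the sum of the positive $\lambda$-weights of $N$, counted with multiplicity.

\begin{lemma}\label{l:weights}
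$\Phi(\lambda):=[M]-[E]-[\fk h]$ is positive for $\lambda\ne0$.
\end{lemma}
\begin{proof}
In standard coordinates, every weight involved is $0$, $\pm\lambda_a$ or $\pm\lambda_a\pm\lambda_b$, with $a=b$ allowed. Let $\lambda^t$ have coordinates $\operatorname{sgn}\lambda_a$ where $|\lambda_a|>t$, and $0$ elsewhere. For such a weight $\gamma$, the function $t\mapsto\gamma(\lambda^t)$ does not change sign, and its integral over $t>0$ is $\gamma(\lambda)$. Hence $\Phi(\lambda)=\int_0^\infty\Phi(\lambda^t)\,dt$. So we may assume that all coordinates of $\lambda$ are $0$ or $\pm1$.

Let $k_j^\pm$ and $h_i$ be the multiplicities of the weight $1$ in $V^j_\pm$ and $U^i$, and put $k_j=k_j^++k_j^-$. Thus $k_0=0$ and $h_0=k_r^-$. Counting weights gives
$$
\begin{aligned}
{}[\Hom^0(V^{j-1},V^j)]&=\sum_\pm\big(k_j^\pm v_{j-1}^\pm+k_{j-1}^\pm v_j^\mp\big)-k_{j-1}k_j,\\
[\Hom(U^{i-1},U^i)]&=h_iu_{i-1}+h_{i-1}u_i-2h_{i-1}h_i,\\
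[\operatorname{Lie}K'(V^j)\oplus\fk s(V^j)]&=k_j(v_j-k_j-\eta_j),\\
[\fk{so}(V^r_+)]&=k_r^+(v_r^+-k_r^+-1),\\
[\fk{so}(U^i)\oplus S^2U^i]&=2h_i(u_i-h_i).
\end{aligned}
$$
The module in the third line is $S^2V^j$ for free $j$, and $\bigwedge^2V^j$ otherwise. The sum $[E]+[\fk h]$ consists of the third line for $0<j<r$, the fourth line, and the fifth line for $i\ge0$. Using \eqref{eq:m} and \eqref{eq:tail}, we obtain
$$
\begin{aligned}
\Phi={}&\sum_{0<j<r}\sum_\pm k_j^\pm(m_j^\pm+\eta_j)+k_r^+(m_r^++1)+k_r^-m_r^-+\sum_{i\ge0}h_i\,m^+_{r+2i+1}\\
&+\frac12\sum_{j=1}^r(k_j-k_{j-1})^2+\frac12(k_r^+-k_r^-)^2+\sum_{i\ge0}(h_i-h_{i+1})^2 .
\end{aligned}
$$
The terms with $k_r^\pm$ are absent if $r=0$. The first line is nonnegative by \eqref{eq:both}. The second vanishes only for $\lambda=0$.
\end{proof}

\noindent\textit{Step 3. The Koszul complex.}
We use the following result of Van den Bergh \cite{VdB}, in the form given in \cite[\S4.4]{SV}.

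\begin{theorem}[Van den Bergh]\label{t:vdb}
Let a connected reductive group $G$ act on a vector space $M$ with weights $\gamma_1,\dots,\gamma_d$. Assume some point has closed orbit and finite stabilizer. Let $F$ be irreducible with highest weight $\chi$, and suppose $\chi+2\rho=\sum a_i\gamma_i$ with $0\le a_i<1$. Then $(\bbC[M]\otimes F^*)^G$ is a Cohen--Macaulay $\bbC[M]^G$-module.
\end{theorem}

\begin{prop}\label{p:gapless}
If $e$ is gapless, then $\ovl\calO$ is normal and Cohen--Macaulay.
\end{prop}
\begin{proof}
Put $S=\bbC[M]^H$. The orbit in Lemma \ref{l:Z}(2) is closed and free, so $\dim S=\dim M-\dim H$. Lemmas \ref{l:codim} and \ref{l:Z} then give
$$\dim X=\dim\calO=\dim S-\dim E.$$

Let $\chi$ be a highest weight of the identity component $H^0$ in $\bigwedge E$. For $\lambda\ne0$, Lemma \ref{l:weights} gives
$$\langle\chi+2\rho,\lambda\rangle\le[E]+[\fk h]<[M].$$
The right side is the support function of the polytope $\sum[0,1]\gamma_i$. So $\chi+2\rho$ is an interior point, and $(1+\varepsilon)(\chi+2\rho)$ lies in the polytope for some $\varepsilon>0$. Thus Theorem \ref{t:vdb} applies to $H^0$.

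Modules of covariants are torsion free, and $H$-invariants are direct summands of $H^0$-invariants. Therefore each nonzero module
$$\mathcal K_i=\big(\bbC[M]\otimes\textstyle\bigwedge^iE^*\big)^H,\qquad 0\le i\le\dim E,$$
is maximal Cohen--Macaulay over $S$.

These modules form the invariant part of the Koszul complex of \eqref{eq:Z}. Its homology is supported on $X$, whose codimension equals the length of the complex. By the acyclicity lemma \cite{PS}, it is a resolution of $\bbC[Z]^H$. Counting depths along the resolution shows that $X$ is Cohen--Macaulay of pure dimension $\dim\calO$.

Over the union of the orbits of codimension at most $1$, $X$ is a quotient of a smooth variety by Lemma \ref{l:Z}(3), hence normal. Serre's criterion shows that $X$ is normal. It is a cone, hence connected, hence irreducible. So $X=\ovl\calO$.
\end{proof}

\subsection{The two remaining series}
We are now in Case 1.

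\begin{prop}\label{p:exc}
The orbits \eqref{eq:E1} and \eqref{eq:E2} have normal closure.
\end{prop}
\begin{proof}
\textit{Series \eqref{eq:E1}.} Identify $\fk s$ with $\Hom(V_+,V_-)$. The subspace $J=\ker e|_{V_+}$ is isotropic of half the dimension of $V_+$. Put $N=V_+/J$, of dimension $b+g$. Then $e:N\to V_-$ is injective and pulls the form back to one of rank $b$.

Let $Y\subset\Hom(N,V_-)$ be the closure of the $GL(N)\times SO(V_-)$-orbit of $e$. Then $\ovl\calO=SO(V_+)Y$. By Lemma \ref{l:kempf} for the stabilizer of $J$, it suffices to prove that $Y$ is normal.

If $g=0$, then $Y$ is a vector space. If $b=0$, then $Y=SO(V_-)\Hom(N,eN)$, and Lemma \ref{l:kempf} applies.

If $c>0$, the orthogonal space $V_-\oplus\bbC^b$ has dimension greater than $2\dim N$. By Lemma \ref{l:kempf}, the maps $N\to V_-\oplus\bbC^b$ with isotropic image form an irreducible normal variety. Its quotient by $O(b)$ is $\{a\in\Hom(N,V_-):\rk a^*a\le b\}$. By Witt's theorem the orbit of $e$ is open in this quotient, so the quotient is $Y$.

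\textit{Series \eqref{eq:E2}.} Here $\dim V_-=2b$, and $J=e^2V_-$ is isotropic of dimension $b$. By Lemma \ref{l:kempf}, $Y=SO(V_-)S^2J\subset S^2V_-$ is normal and Cohen--Macaulay. Let $X'$ be its scheme-theoretic preimage under $x\mapsto x^2|_{V_-}$. It is cut out of $\fk s\times Y$ by $\dim S^2V_-$ equations, and its points satisfy $x\le e$.

Where $x|_{V_-}$ is injective, the map $x\mapsto x^2|_{V_-}$ is smooth. There $X'$ is normal and has the expected dimension. This dimension is $\dim\calO$ by Witt's theorem.

At the other points $d_1\ge2$. Since $m_1\ge1$ and $m_2=m_3=m_4=d_5=0$, the right side of \eqref{eq:codim} is at least
$$
d_2-d_3+d_4+\frac12\sum_{j=1}^5(d_j-d_{j-1})^2\ \ge\ \frac12\big(d_1^2+(d_2-d_1)^2+d_2\big)\ \ge\ \frac{d_1^2+d_1}2\ \ge\ 3 .
$$
Here we used $k^2+k\ge0$ for the integers $k=d_2-d_3$, $d_4-d_3$, $d_4$ and $d_2-d_1$. So these points have codimension at least $2$. Hence $X'$ is Cohen--Macaulay and normal. Being a cone it is irreducible, and $X'=\ovl\calO$.
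\end{proof}

\section{Loop Groups}

This section treats Cases 3 and 4.

\subsection{Structure}
Let $W$ have even dimension $n$ over $\bbC((z))$. Extend a basis $w_1,\dots,w_n$ by $w_{a+n}=zw_a$. Let $L_i$ be the $\bbC[[z]]$-span of the $w_a$ with $a\ge i$. Let $I\subset GL(W)$ be the stabilizer of all the $L_j$, and $P_i$ the stabilizer of the $L_j$ with $j\not\equiv i\pmod n$. Then $P_i/I=\mathbb P(L_{i-1}/L_{i+1})$.

Let $\Omega\subset\bigwedge^2W$ be the $\bbC[[z]]$-span of the $w_a\wedge w_b$ with $a+b\ge1$. Put $T_0=\sum_{a=1}^{n/2}w_a\wedge w_{1-a}$. Let $\calX$ be the set of $T\in\bigwedge^2W$ whose Pfaffian has the same order as that of $T_0$. Shifting all indices by one changes this order by one. So any given nondegenerate $T$ may be assumed to lie in $\calX$. Closures are taken in $\calX$.

\begin{lemma}\label{l:stab}
We have $\Omega\cap\calX=IT_0$. For $T\in\calX$, the stabilizer of $T$ in $P_i$ acts on $P_i/I$ either transitively, or with two orbits, a point and its complement.
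\end{lemma}
\begin{proof}
Choose a monomial $w_a\wedge w_b$ of $T$ with $a+b$ minimal. Let $W'$ be the span of the $w_c$ with $c\not\equiv a,b$. Then
$$T=\gamma\,w_a\wedge w_b+w_a\wedge u+u'\wedge w_b+T',$$
with $\gamma\in\bbC[[z]]^\times$, $u\in L_{b+1}\cap W'$, $u'\in L_{a+1}\cap W'$ and $T'\in\bigwedge^2W'$. So $T\equiv(w_a+\gamma^{-1}u')\wedge(\gamma w_b+u)$ modulo $\bigwedge^2W'$.

By induction, $T$ is $I$-conjugate to $\sum w_{a_k}\wedge w_{b_k}$, where the indices represent each class modulo $n$ once. The condition $T\in\calX$ says that $\sum(a_k+b_k)=n/2$. If also $T\in\Omega$, then every $a_k+b_k=1$. This proves the first claim.

For the second, take $T$ in this monomial form. If $T$ pairs the lines of $w_{i-1}$ and $w_i$, then the group $SL(2)$ acting on these two vectors fixes $T$.

Otherwise, consider the elementary operators $w_{i-1}\mapsto w_i$ and $w_i\mapsto w_{i-1}$. Their adjoints with respect to $T$ are opposite elementary operators between two other lines. So one of them, $\xi$, has an adjoint $\xi^*$ that raises indices. The elements $1+c(\xi-\xi^*)$, $c\in\bbC$, lie in $P_i$ and fix $T$. They act on $P_i/I$ as a nontrivial unipotent group.
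\end{proof}

For a word $\mathbf i=(i_1,\dots,i_k)$, put
$$
\widetilde Y_{\mathbf i}=P_{i_1}\times^I\cdots\times^IP_{i_k}\times^I(\Omega\cap\calX),\qquad
Y_{\mathbf i}=P_{i_1}\cdots P_{i_k}(\Omega\cap\calX).
$$
Given finitely many words, choose $N$ so that all the lattices $g\Omega$ that occur lie between $z^{N-1}\Omega$ and $z^{-N}\Omega$. We divide by translations by $z^N\Omega$. Dividing by a smaller lattice only adds an affine space as a factor, which does not affect normality.

With this convention, $\widetilde Y_{\mathbf i}$ is open in a vector bundle $\mathcal E$ over the Bott--Samelson variety $\mathcal B_{\mathbf i}=P_{i_1}\times^I\cdots\times^IP_{i_k}/I$. The map $\widetilde Y_{\mathbf i}\to Y_{\mathbf i}$ is proper, and $Y_{\mathbf i}$ is closed and irreducible.

\begin{lemma}\label{l:words}
The fibres of $\widetilde Y_{\mathbf i}\to Y_{\mathbf i}$ are connected. The $Y_{\mathbf i}$ are exactly the closures of the $I$-orbits in $\calX$.
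\end{lemma}
\begin{proof}
Write $\mathbf i=i\mathbf i'$. The fibre of $P_i\times^IY_{\mathbf i'}\to Y_{\mathbf i}$ over $T$ is a closed subset of $P_i/I$, stable under the stabilizer of $T$. By Lemma \ref{l:stab} it is a point or the whole line. The first claim follows by induction. The same lemma shows that $Y_{\mathbf i}$ has finitely many $I$-orbits, so one of them is dense.

Conversely, any $T\in\calX$ is $gT_0$ with $\det g\in\bbC[[z]]^\times$. The $P_i$ generate the group of such $g$, so $T$ lies in some $Y_{\mathbf i}$. We induct on the length of $\mathbf i$. The empty word is covered by Lemma \ref{l:stab}.

Let $T\in P_iT'$ with $T'\in Y_{\mathbf i'}$ and $\ovl{IT'}=Y_{\mathbf j}$. The set $P_iT'$ consists of a dense $I$-orbit and at most one other. If $IT$ is dense in it, then $\ovl{IT}=Y_{i\mathbf j}$. If not, then $T\in\ovl{IT'}\subset Y_{\mathbf i'}$, and induction applies.
\end{proof}

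A parahoric subgroup containing $I$ properly is a product of groups $P_i$. So its orbit closures are also among the $Y_{\mathbf i}$.

\subsection{Comparison with nilpotent orbits}\label{ss:compare}
Let $V$ be as in Case 3 or 4, and grade $V[[t]]$ by declaring $t$ odd. Let $\calG$ be the group of even $\bbC[[t]]$-linear automorphisms of $V[[t]]$. It acts on the odd self-adjoint operators by $T\mapsto gTg^*$.

Put $z=t^2$, and let $W$ be the even part of $V((t))$. Then $\calG$ is the stabilizer in $GL(W)$ of the lattices
$$V_+[[z]]+tV_-[[z]]\ \supset\ zV_+[[z]]+tV_-[[z]],$$
so it is a parahoric subgroup. The skew form identifies the odd self-adjoint operators with a lattice in $\bigwedge^2W$ or in $t\bigwedge^2W$. Hence $\ovl{\calG\cdot(t-e)}$ is one of the $Y_{\mathbf i}$.

We also use the ungraded version. There $V$ is symplectic, $K=Sp(V)$, $\fk s$ consists of all self-adjoint operators, and $z=t$.

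\begin{lemma}\label{l:slice}
In either version, let $x\in\fk s$ be nilpotent. Then $x\in\ovl\calO$ if and only if $t-x\in\ovl{\calG\cdot(t-e)}$. The first variety is normal at $x$ if and only if the second is normal at $t-x$.
\end{lemma}
\begin{proof}
Work modulo a large power $t^N$, and consider $\phi(g,x)=g(t-x)g^*$ on $\calG\times\fk s$. Its differential at $(1,x)$ is
$$(a,y)\longmapsto a(t-x)+(t-x)a^*-y.$$
For $k\ge1$, a self-adjoint term $t^kT_k$ is the image of $a=\frac12t^{k-1}T_k$, up to terms of lower degree. So the differential is onto, and $\phi$ is smooth.

The cokernel of $t-x$ on $V[t]/t^N$ is $V/x^NV$, with $t$ acting by $x$. So $t-x$ lies in the orbit of $t-e$ only if $x$ is nilpotent with the same diagram as $e$. The preimage of that orbit is therefore $\calG\times\calO$. Since $\phi$ is open, the preimage of its closure is $\calG\times\ovl\calO$. Normality passes both ways along a smooth map.
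\end{proof}

\begin{cor}\label{c:top}
The closures of $GL(L_0)$-orbits in $\calX$ are normal.
\end{cor}
\begin{proof}
Let $T$ lie in the closure of the orbit of $T_1$. After multiplying by a power of $z$, both are skew matrices with entries in $z\bbC[[z]]$. Let $n'\ge n$ be the common order of their determinants. Let $J$ be a constant nondegenerate skew matrix of size $n'-n$.

The map $(g,T')\mapsto g(T'\oplus J)g^{\mathsf T}$, with $g\in GL(n',\bbC[[z]])$, is smooth modulo $z^N$. Orbits of skew matrices are classified by their elementary divisors. So, as in Lemma \ref{l:slice}, we may replace $T$ and $T_1$ by $T\oplus J$ and $T_1\oplus J$.

The exponents of their elementary divisors are partitions of $n'$ with even multiplicities. Hence the two matrices are equivalent to $z-x$ and $z-e$, for nilpotent self-adjoint operators $x,e$ on a symplectic space of dimension $n'$. By Ohta's theorem \cite{O1}, the $Sp$-orbits of such operators have normal closure. Now apply Lemma \ref{l:slice}.
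\end{proof}

\subsection{Normality}
We use the following case of \cite[Theorem 1.6]{KK}, combined with the seminormality of Du Bois singularities \cite{Sa}.

\begin{theorem}[Koll\'ar--Kov\'acs]\label{t:kk}
Let $\pi:\widetilde Y\to Y$ be a proper surjection with connected fibres, with $\widetilde Y$ smooth and $Y$ normal. Let $\Delta$ be a reduced simple normal crossing divisor with $K_{\widetilde Y}+\Delta\sim0$. Then the image of every irreducible intersection of components of $\Delta$ is seminormal.
\end{theorem}

\begin{prop}\label{p:loop}
Every $Y_{\mathbf i}$ is normal.
\end{prop}
\begin{proof}
Let $\mathbf j$ be a reduced word for the longest element of the Weyl group of $GL(L_0)$. Write $\mathbf{ji}=(i_1,\dots,i_k)$. Then $Y_{\mathbf{ji}}=GL(L_0)Y_{\mathbf i}$ is normal by Lemma \ref{l:words} and Corollary \ref{c:top}.

Let $\partial_l\subset\mathcal B=\mathcal B_{\mathbf{ji}}$ be the divisor on which the $l$-th factor lies in $I$. These divisors have simple normal crossings. The curve $\Gamma_l=\bigcap_{l'\ne l}\partial_{l'}$ is $P_{i_l}/I$. A line bundle on $\mathcal B$ is determined by its degrees on these curves. By adjunction, $K_{\mathcal B}+\sum\partial_{l'}$ has degree $-1$ on each of them.

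Next we compute $\det\mathcal E$ on $P_i/I$. The reflection exchanging $w_{i-1}$ and $w_i$ can move only one monomial out of $\Omega$, namely $w_i\wedge w_{1-i}$. Note that $1-i\not\equiv i$, since $n$ is even.

If $1-i\equiv i-1$, then $\Omega$ is $P_i$-stable and the degree is $0$. Otherwise the remaining monomials span a $P_i$-stable sublattice of codimension one. The quotient of $\mathcal E$ by it is the tautological line bundle, and the degree is $-1$.

So $-(K_{\mathcal B}+\sum\partial_l)+\det\mathcal E$ has degree $0$ or $1$ on $\Gamma_l$, depending only on $i_l$. It is therefore a product of some of the globally generated line bundles $\det(gL_i/z^NL_i)^*$. Its pullback to $\widetilde Y_{\mathbf{ji}}$ is $-(K_{\widetilde Y_{\mathbf{ji}}}+\sum\partial_l)$. By Bertini's theorem, adding a general member of this linear system to $\sum\partial_l$ gives a divisor $\Delta$ as in Theorem \ref{t:kk}.

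In $\widetilde Y_{\mathbf{ji}}$, the divisors $\partial_l$ belonging to the letters of $\mathbf j$ intersect in $\widetilde Y_{\mathbf i}$. So $Y_{\mathbf i}$ is seminormal. The map $\widetilde Y_{\mathbf i}\to Y_{\mathbf i}$ factors through the normalization and has connected fibres. Hence the normalization map is bijective, and by seminormality it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Cases 1 and 2 are Propositions \ref{p:nec}, \ref{p:gapless} and \ref{p:exc}. Cases 3 and 4 follow from Section \ref{ss:compare}, Lemma \ref{l:slice} and Proposition \ref{p:loop}.
\end{proof}

\end{document}
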